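\documentclass[english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{challenge}{Challenge}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A Corrected Convergence Theorem and a Short Proof for Constrained
Stochastic Successive Convex Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short convergence proof for the constrained stochastic
successive convex approximation (CSSCA) algorithm of Liu, Lau and Kananian.
Their main theorem asserts that every limiting point satisfying a Slater
condition is stationary. As stated, the theorem is false. We give a polynomial
counterexample in the plane, and a second one in which every limiting point
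satisfies the Slater condition. We prove the full conclusion after adding one
hypothesis, a weak Sard condition, and removing the requirements of a feasible
initial point and a small initial step size. The proof compares the solution of
each subproblem with one test point and then examines level crossings. With no
added hypothesis, we prove the conclusion for every limiting point near which
the algorithm spends a non-vanishing fraction of its time.
\end{abstract}

\section{Introduction}

\subsection{Background}

Many design problems in communications and learning involve expectations of
non-convex functions in both the objective and the constraints. The CSSCA
algorithm \cite{LLK} replaces these expectations by convex surrogates. It
reduces the surrogate objective when the surrogate constraints can be met, and
reduces their violation otherwise. Its guarantee, Theorem~1 of \cite{LLK}, is
the following claim.

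\medskip\noindent\textbf{Original statement:}
\emph{Under Assumptions \ref{a1}--\ref{a3} below, with a feasible initial point
and a small enough initial step size, almost surely each limiting point at which
the Slater condition holds is stationary.}
\medskip

This statement cannot be proved as it stands, because it has counterexamples.
Vanishing surrogate errors can carry the iterates slowly uphill along a set of
fixed points of the exact update. The iterates then descend through
non-stationary points, and the cycle repeats forever. We exclude this behavior
by a standard hypothesis and prove the resulting theorem in an elementary way.

\subsection{Related works}

Three lines of work are relevant.

\textbf{Analyses of CSSCA:} The argument in \cite{LLK} extracts limits of the
surrogates, confines the iterates to a sublevel set, and estimates the
sensitivity of the subproblem solution. Following \cite{Yang}, it then argues
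that the search direction vanishes, and passes to the limit in the subproblem.
The method was adapted to reinforcement learning in \cite{Yu}, and later papers
such as \cite{Ye,LZW} refer back to this argument.

\textbf{Ghost penalty methods:} Facchinei et al.\ \cite{Ghost} analyze related
algorithms through a penalty function that appears only in the proof. The work
closest to ours is that of Choudhary et al.\ \cite{Choudhary}. They treat a
different algorithm, driven by unbiased estimates of the search direction, and
also use a weak Sard condition with a level-crossing argument and an excursion
argument. Their descent estimate relies on a constraint qualification throughout
the region visited, bounded multipliers and a penalty function, and their
conclusion uses continuity of the search direction.

\textbf{Dynamics of small-step methods:} Combining local descent with a
condition on critical values is a classical technique
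\cite{Nurminskii,Benaim}. Parts 1 and 2 of Appendix~\ref{app:main} reprove the
version we need and are not new. Our test point comes from the method of
feasible directions \cite{Zoutendijk}. Essential limiting points are taken from
Bolte, Pauwels and R\'ios-Zertuche \cite{BPR}, who prove their criticality for
the subgradient method. Hurley \cite{Hurley} showed that a gradient flow can
have non-critical chain recurrent points. Example~\ref{ex2} adapts this
phenomenon to CSSCA.

\subsection{Contributions}

\begin{itemize}
\item \textbf{A short proof of the corrected theorem:} Theorem~\ref{main} has
the same conclusion as the original statement, and requires the Slater condition
only at the limiting point in question. Its whole proof is in Appendices
\ref{app:descent}--\ref{app:main}. It uses no limit of subproblems, no
continuity of their solutions, no multiplier bound and no penalty function.
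\item \textbf{Results without the Sard hypothesis:} Theorem~\ref{essential}
covers all essential limiting points under the original assumptions.
Proposition~\ref{valid} gives two settings in which the Sard hypothesis is
automatic.
\item \textbf{Counterexamples to the original statement:}
Proposition~\ref{counter} shows that the added hypothesis cannot simply be
deleted, however small the step sizes are.
\end{itemize}

Sections \ref{sec:problem} and \ref{sec:alg} describe the problem and the
algorithm. Section~\ref{sec:conv} states the convergence results,
Section~\ref{sec:counter} states the counterexamples, and
Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Problem Formulations}\label{sec:problem}

For a random state $\xi$, the problem is
\begin{equation}\label{P}
\begin{aligned}
\min_{x\in\X}\ & f_0(x)\triangleq\mathbb E[g_0(x,\xi)]\\
\text{s.t. } & f_i(x)\triangleq\mathbb E[g_i(x,\xi)]\le0,\quad i=1,\dots,m.
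\end{aligned}
\end{equation}

\begin{assumption}[Problem data]\label{a1}
The set $\X\subset\mathbb R^n$ is compact and convex. Each $g_i$ is continuously
differentiable in $x$. Its value and its first two derivatives in $x$ are
bounded uniformly in $(x,\xi)$.
\end{assumption}

In particular, each $\nabla f_i$ is Lipschitz. Let $D>0$ bound the diameter of
$\X$, and denote the constraint violation by
\[
h(x)=\max\{0,f_1(x),\dots,f_m(x)\}.
\]
A point $x\in\X$ is \emph{stationary} if $h(x)=0$ and there are $\lambda_i\ge0$
with $\lambda_if_i(x)=0$ such that
\begin{equation}\label{KKT}
\Big(\nabla f_0(x)+\sum_{i=1}^m\lambda_i\nabla f_i(x)\Big)^T(y-x)\ge0,
\quad\forall y\in\X.
\end{equation}
At interior points of $\X$, this is the KKT equation written in \cite{LLK}. On
the boundary, the inequality form is needed even for minimizers.

We return to the following deterministic instances, both with $m=1$, in
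Section~\ref{sec:counter}.

\begin{example}[A degenerate polynomial constraint]\label{ex1}
Let $\X$ be the closed unit disk, $x=(u,v)$, and
\[
f_0(x)=u,\qquad f_1(x)=-(1-u^2-v^2)^2.
\]
\end{example}

\begin{example}[An inactive constraint]\label{ex2}
By Whitney's theorem \cite{Whitney,Hajlasz}, for some $k$ there are a $C^2$
function $W:\mathbb R^k\to\mathbb R$ and a compact arc $A$ on which $\nabla W=0$
but $W$ is not constant. Normalize $W$ so that $W(a)=0$ and $W(b)=1$ for some
$a,b\in A$. Let $\X\subset\mathbb R^k\times\mathbb R$ be a closed ball whose
interior contains $A\times[0,\pi]$, and let
\[
f_0(u,v)=W(u)\cos v,\qquad f_1\equiv-D^2.
\]
\end{example}

\section{Constrained Stochastic Successive Convex Approximation}\label{sec:alg}

\subsection{Summary of Algorithm}

The algorithm takes a point $x^0\in\X$ and decreasing step sizes
$\gamma^t\in(0,1]$ with $\sum_t\gamma^t=\infty$ and $\sum_t(\gamma^t)^2<\infty$.
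Iteration $t$ has three steps.

\textbf{Step 1:} Observe $\xi^t$ and form convex surrogates
$\bar f_0^t,\dots,\bar f_m^t$. Write
$\bar h^t=\max\{0,\bar f_1^t,\dots,\bar f_m^t\}$.

\textbf{Step 2:} If $\{x\in\X:\bar h^t(x)=0\}$ is nonempty, let $\bar x^t$
minimize $\bar f_0^t$ over this set (\emph{objective update}). Otherwise, let
$\bar x^t$ minimize $\bar h^t$ over $\X$ (\emph{feasibility update}).

\textbf{Step 3:} Set $x^{t+1}=(1-\gamma^t)x^t+\gamma^t\bar x^t$.

Note that $\bar x^t$ minimizes $\bar h^t$ over $\X$ in both updates, and that
$\|x^{t+1}-x^t\|\le D\gamma^t$.

\subsection{Surrogate Functions}

The next two assumptions are those of \cite{LLK}. They are understood to hold
almost surely.

\begin{assumption}[Regularity of the surrogates]\label{a2}
For $i=0,\dots,m$:
\begin{enumerate}
\item The functions $\bar f_i^t$ are strongly convex with a common modulus
$\mu>0$.
\item They are Lipschitz, and for some $B>0$ and all $x\in\X$,
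\[
\limsup_{t_1,t_2\to\infty}\big[\bar f_i^{t_1}(x)-\bar f_i^{t_2}(x)
-B\|x^{t_1}-x^{t_2}\|\big]\le0.
\]
\item Their values and first two derivatives are uniformly bounded on $\X$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Asymptotic consistency]\label{a3}
The following error tends to zero:
\[
e^t=\max_{0\le i\le m}\big\{|(\bar f_i^t-f_i)(x^t)|
+D\|\nabla(\bar f_i^t-f_i)(x^t)\|\big\}.
\]
\end{assumption}

One construction in \cite{LLK} is the \emph{recursive surrogate}
\begin{equation}\label{rec}
\bar f_i^t=(1-\rho^t)\bar f_i^{t-1}+\rho^t\hat g_i(\cdot,x^t,\xi^t),
\qquad \bar f_i^{-1}=0.
\end{equation}
Here $\rho^t\in(0,1]$. The function $\hat g_i(\cdot,x^t,\xi^t)$ is strongly
convex, is uniformly bounded together with its first two derivatives, and has
the same value and gradient at $x^t$ as $g_i(\cdot,\xi^t)$.

\section{Convergence Analysis}\label{sec:conv}

\begin{challenge}[Switching between two updates]
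The algorithm may alternate between the two updates forever, and neither
$f_0(x^t)$ nor $h(x^t)$ need be monotone. Moreover, a constraint qualification
is available only at the limiting point under study.
\end{challenge}

We handle this by working locally and treating $h$ and $f_0$ one after the
other. A \emph{limiting point} is the limit of a subsequence of $\{x^t\}$.

\textbf{Slater condition:} A limiting point $x^*$ satisfies this condition if,
for some subsequence $x^{t_j}\to x^*$ and some $y\in\X$,
\begin{equation}\label{slater}
\limsup_{j\to\infty}\bar f_i^{t_j}(y)<0,\quad i=1,\dots,m.
\end{equation}
The condition in \cite{LLK} asks that the limits of the surrogates be negative
at a relative interior point of $\X$, so it implies \eqref{slater}.

\textbf{Critical points:} Let $I(x)$ consist of the indices $i\ge1$ with
$f_i(x)=h(x)$, together with the index $0$ when $h(x)=0$. A point $x\in\X$ is
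\emph{critical} if no $y\in\X$ satisfies
\begin{equation}\label{dir}
\nabla f_i(x)^T(y-x)<0,\quad\forall i\in I(x).
\end{equation}
These are the Fritz John points of \eqref{P} and the infeasible stationary
points of $h$, called generalized stationary points in \cite{Ghost}.

\textbf{Local descent:} A function $\varphi$ \emph{descends at} $x$ if there are
$r,\delta>0$ such that, for all large $t$,
\begin{equation}\label{desc}
\|x^t-x\|\le r\ \Longrightarrow\
\varphi(x^{t+1})\le\varphi(x^t)-\delta\gamma^t.
\end{equation}

\begin{lem}[Descent at non-critical points]\label{lem:descent}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $x\in\X$ be non-critical. If
$h(x)>0$, then $h$ descends at $x$. If $h(x)=0$, then $f_0$ descends at $x$.
\end{lem}

\begin{lem}[From criticality to stationarity]\label{lem:kkt}
Under Assumptions \ref{a1}--\ref{a3}, a critical limiting point that satisfies
the Slater condition is stationary. In particular, it is feasible.
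\end{lem}

The proofs are in Appendices \ref{app:descent} and \ref{app:kkt}. We now state
the added hypothesis and the main result.

\begin{assumption}[Weak Sard condition]\label{a4}
Let $\mathcal C$ be the set of critical limiting points. Almost surely, neither
of the sets
\begin{gather*}
\{h(x):x\in\mathcal C,\ h(x)>0\},\\
\{f_0(x):x\in\mathcal C,\ h(x)=0\}
\end{gather*}
contains an interval of positive length.
\end{assumption}

It suffices to check this with $\mathcal C$ replaced by the set of all critical
points, which is a condition on Problem \eqref{P} alone. For instance, it holds
if there are only countably many critical values. It also holds whenever
$h(x^t)$ and $f_0(x^t)$ converge.

\begin{thm}[Convergence of CSSCA]\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold, with any $x^0\in\X$ and any
$\gamma^0\in(0,1]$. Almost surely, each limiting point that satisfies the Slater
condition is stationary for Problem \eqref{P}.
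\end{thm}

The proof is in Appendix~\ref{app:main}. It applies to each sample path on which
the assumptions hold. From Assumption~\ref{a2} it uses only convexity and the
bound on second derivatives. About the step sizes in $(0,1]$, it uses only
$\gamma^t\to0$ and $\sum_t\gamma^t=\infty$.

Much of the conclusion survives without Assumption~\ref{a4}. Define the weighted
average
\[
\langle a^t\rangle_N=\frac{\sum_{t\le N}\gamma^ta^t}{\sum_{t\le N}\gamma^t}.
\]
Following \cite{BPR}, call $x$ an \emph{essential} limiting point if
\[
\limsup_{N\to\infty}\big\langle\mathbf 1\{\|x^t-x\|\le r\}\big\rangle_N>0,
\quad\forall r>0.
\]
Such points exist because $\X$ is compact. If $x^t$ converges, its limit is
essential.

\begin{thm}[Convergence without the Sard condition]\label{essential}
Let Assumptions \ref{a1}--\ref{a3} hold, with any $x^0\in\X$ and any
$\gamma^0\in(0,1]$. Almost surely, each essential limiting point is critical,
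and it is stationary if it satisfies the Slater condition.
\end{thm}

The proof is in Appendix~\ref{app:ess}. The next result, proved in
Appendix~\ref{app:valid}, gives two ways to verify Assumption~\ref{a4}.

\begin{prop}[Validity of the Sard condition]\label{valid}
Let Assumptions \ref{a1}--\ref{a3} hold, and suppose that all limiting points
satisfy the Slater condition. Then Assumption~\ref{a4} holds in either of the
following cases:
\begin{enumerate}
\item $\X$ is a polytope, and all $f_i$ are $C^n$ near $\X$.
\item $\sum_t\gamma^te^t<\infty$.
\end{enumerate}
Case 2 holds almost surely for \eqref{rec} with i.i.d.\ samples if
\begin{equation}\label{steps}
\sum_{t\ge1}\big[(\rho^t)^2+(\gamma^{t-1})^2/\rho^t\big]<\infty.
\end{equation}
\end{prop}

For example, \eqref{steps} holds when $\gamma^t$ is of order $1/t$ and $\rho^t$
is of order $t^{-\kappa}$ with $1/2<\kappa<1$.

\section{Counterexamples}\label{sec:counter}

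We use first-order surrogates expanded at a point $z^t\in\X$ near $x^t$. That
is, $\bar f_i^t=Q_i(\cdot;z^t)$, where
\begin{equation}\label{Q}
Q_i(x;z)=f_i(z)+\nabla f_i(z)^T(x-z)+\tfrac12\|x-z\|^2.
\end{equation}

\begin{prop}[Failure of the original statement]\label{counter}
In each of Examples \ref{ex1} and \ref{ex2}, there are a feasible $x^0$ and a
rule for choosing $z^t$ from $x^0,\dots,x^t$ with the following property. For
every admissible sequence $\{\gamma^t\}$, Assumptions \ref{a1}--\ref{a3} hold,
and some limiting point satisfies the Slater condition of \cite{LLK} but is not
stationary. In Example~\ref{ex2}, all limiting points satisfy that condition.
\end{prop}

The proof is in Appendix~\ref{app:counter}. Example~\ref{ex1} shows that smooth
data alone do not repair the original statement. Example~\ref{ex2} shows that
requiring the Slater condition at all limiting points does not repair it either.

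In both examples, $\|\bar x^t-x^t\|$ does not tend to zero, contrary to Lemma~4
of \cite{LLK}. The gap is in part 2.2 of the proof of that lemma, which passes
from a zero lower limit to a zero upper limit. The descent inequality available
there has errors $o(\gamma^t)$. These need not be summable, so $f_0(x^t)$ need
not converge.

\section{Conclusions}\label{sec:concl}

Near a non-critical point, one test point shows that CSSCA decreases either the
violation or the objective. Under a weak Sard condition, this yields the
conclusion claimed in \cite{LLK} from any initial point. Without that condition,
the conclusion holds at essential limiting points and can fail at the others.
Our counterexamples concern the general class of surrogates allowed by the
original theorem. We do not decide whether the particular surrogate \eqref{rec}
can fail outside the cases covered here.

\appendix

Fix a sample path on which the relevant assumptions hold. Let $L$ be a common
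Lipschitz constant of all $\nabla f_i$ and $\nabla\bar f_i^t$.

\subsection{Proof of Lemma \ref{lem:descent}}\label{app:descent}

1. We first bound the change in one step. Put
\begin{align*}
\ell_i(y;x)&=f_i(x)+\nabla f_i(x)^T(y-x),\\
U_i(y;x)&=\ell_i(y;x)+\tfrac L2\|y-x\|^2.
\end{align*}
Convexity and Taylor's inequality give, for all $y\in\X$,
\begin{equation}\label{sandwich}
\ell_i(y;x^t)-e^t\le\bar f_i^t(y)\le U_i(y;x^t)+e^t.
\end{equation}
Let $\eta^t=e^t+LD^2\gamma^t/2$, so that $\eta^t\to0$. Since
$f_i(x^{t+1})\le U_i(x^{t+1};x^t)$, the left side of \eqref{sandwich} at
$y=\bar x^t$ yields
\[
f_i(x^{t+1})\le(1-\gamma^t)f_i(x^t)
+\gamma^t\big(\bar f_i^t(\bar x^t)+\eta^t\big).
\]
Hence, for $(\varphi,\bar\varphi^t)=(f_0,\bar f_0^t)$ and, by taking maxima, for
$(\varphi,\bar\varphi^t)=(h,\bar h^t)$,
\begin{equation}\label{step}
\varphi(x^{t+1})-\varphi(x^t)\le
\gamma^t\big(\bar\varphi^t(\bar x^t)-\varphi(x^t)+\eta^t\big).
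\end{equation}

2. We then choose the test point. Take $y$ as in \eqref{dir}, and set
$z=x+s(y-x)$ with $s\in(0,1]$. Then
\[
U_i(z;x)=f_i(x)+s\nabla f_i(x)^T(y-x)+O(s^2).
\]
Indices in $I(x)$ have negative slope, and the other constraints have
$f_i(x)<h(x)$. So we can fix $s$ such that $U_i(z;x)<h(x)$ for all $i\ge1$, and
also $U_0(z;x)<f_0(x)$ if $h(x)=0$. By continuity and the right side of
\eqref{sandwich}, there are $r,\delta>0$ such that the following holds for all
large $t$ with $\|x^t-x\|\le r$.

Case $h(x)>0$: We have $\bar h^t(z)\le h(x^t)-2\delta$. Take $\varphi=h$.

Case $h(x)=0$: We have $\bar h^t(z)=0$ and
$\bar f_0^t(z)\le f_0(x^t)-2\delta$. Take $\varphi=f_0$.

In either case, Step 2 of the algorithm gives
$\bar\varphi^t(\bar x^t)\le\bar\varphi^t(z)\le\varphi(x^t)-2\delta$. Once
$\eta^t\le\delta$, \eqref{step} implies \eqref{desc}.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:kkt}}\label{app:kkt}

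Let $x^*$ be the limiting point, let $I=I(x^*)$, and take $y$ from
\eqref{slater}. The left side of \eqref{sandwich} gives $\ell_i(y;x^*)<0$ for
$i\ge1$. For $i\in I\setminus\{0\}$ we have $f_i(x^*)\ge0$, and thus
\begin{equation}\label{mf}
\nabla f_i(x^*)^T(y-x^*)<0,\quad\forall i\in I\setminus\{0\}.
\end{equation}
Since $x^*$ is critical, this forces $0\in I$, that is, $h(x^*)=0$. Criticality
also says that the convex set
\[
\big\{\big(\nabla f_i(x^*)^T(w-x^*)\big)_{i\in I}:w\in\X\big\}
\]
misses the open negative orthant. A separating hyperplane gives
$\lambda_i\ge0$, $i\in I$, not all zero, with
\[
\sum_{i\in I}\lambda_i\nabla f_i(x^*)^T(w-x^*)\ge0,\quad\forall w\in\X.
\]
Taking $w=y$ and using \eqref{mf} shows that $\lambda_0>0$. Divide by
$\lambda_0$ and set $\lambda_i=0$ for $i\notin I$ to obtain
\eqref{KKT}.\hfill$\square$

\subsection{Proof of Theorem \ref{main}}\label{app:main}

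In parts 1 and 2, $\varphi$ is any continuous function on $\X$.

1. \emph{If $\liminf\varphi(x^t)<c<\limsup\varphi(x^t)$, then $c=\varphi(x)$ for
a limiting point $x$ at which $\varphi$ does not descend.}

Indeed, $\varphi(x^t)\le c<\varphi(x^{t+1})$ for infinitely many $t$. Let $x$ be
a limiting point of these $x^t$. Since $\|x^{t+1}-x^t\|\to0$, we have
$\varphi(x)=c$. Since $\varphi$ increases at these times, \eqref{desc} fails.

2. \emph{If $\varphi(x^t)$ converges, then $\varphi$ descends at no limiting
point.}

Suppose that \eqref{desc} holds at a limiting point $x$. There are arbitrarily
large $t$ with $\|x^t-x\|\le r/2$. As $\varphi$ is bounded and
$\sum_t\gamma^t=\infty$, there is a first $t'>t$ with $\|x^{t'}-x\|>r$. Then
$D\sum_{k=t}^{t'-1}\gamma^k\ge r/2$, so
\[
\varphi(x^{t'})\le\varphi(x^t)-\delta r/(2D).
\]
This contradicts convergence.

3. Let $x^*$ be a limiting point that satisfies the Slater condition.

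If $h(x^t)$ did not converge, part 1 and Lemma~\ref{lem:descent} would place an
interval in the first set of Assumption~\ref{a4}. So it converges. By part 2 and
Lemma~\ref{lem:descent}, every infeasible limiting point is critical.
Lemma~\ref{lem:kkt} therefore rules out $h(x^*)>0$. Hence $h(x^t)\to0$, and all
limiting points are feasible.

If $f_0(x^t)$ did not converge, part 1 and Lemma~\ref{lem:descent} would now
place an interval in the second set of Assumption~\ref{a4}. So it converges. By
part 2 and Lemma~\ref{lem:descent}, $x^*$ is critical. By Lemma~\ref{lem:kkt},
it is stationary.\hfill$\square$

\subsection{Proof of Theorem \ref{essential}}\label{app:ess}

1. Let $\Delta^t=\bar h^t(x^t)-\bar h^t(\bar x^t)\ge0$, and let $G$ bound all
$\|\nabla\bar f_0^t\|$ on $\X$. We first show that
\begin{equation}\label{root}
\bar f_0^t(\bar x^t)\le\bar f_0^t(x^t)+G\sqrt{2\Delta^t/\mu}.
\end{equation}
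Let $w$ be the first point on the segment from $x^t$ to $\bar x^t$ with
$\bar h^t(w)=\bar h^t(\bar x^t)$. In an objective update, $w$ is feasible for
the subproblem. In a feasibility update, $\bar h^t$ is strongly convex, so
$w=\bar x^t$. In both cases,
\[
\bar f_0^t(\bar x^t)\le\bar f_0^t(w)\le\bar f_0^t(x^t)+G\|w-x^t\|.
\]
If $w\ne x^t$, then $\bar h^t>0$ on $[x^t,w)$. On $[x^t,w]$, it therefore equals
the $\mu$-strongly convex function $\max_{i\ge1}\bar f_i^t$, and it is smallest
at $w$. Thus $\Delta^t\ge\frac\mu2\|w-x^t\|^2$, which proves \eqref{root}.

2. For $\varphi\in\{h,f_0\}$, put
$a_\varphi^t=(\varphi(x^t)-\varphi(x^{t+1}))/\gamma^t$. Telescoping gives
$\langle a_\varphi^t\rangle_N\to0$. Let $b^t=G\sqrt{2\Delta^t/\mu}+2\eta^t$. By
\eqref{step}, \eqref{root} and $|\bar\varphi^t(x^t)-\varphi(x^t)|\le\eta^t$,
\[
a_h^t\ge\Delta^t-2\eta^t\ge-b^t,\qquad a_{f_0}^t\ge-b^t.
\]
The first inequality gives $\langle\Delta^t\rangle_N\to0$. Jensen's inequality
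then gives $\langle b^t\rangle_N\to0$.

If $x$ is non-critical, Lemma~\ref{lem:descent} provides $\varphi,r,\delta$ such
that, for all large $t$,
\[
\delta\,\mathbf 1\{\|x^t-x\|\le r\}\le a_\varphi^t+b^t.
\]
The average of the right side tends to zero, so $x$ is not essential.
Lemma~\ref{lem:kkt} gives the last assertion.\hfill$\square$

\subsection{Proof of Proposition \ref{valid}}\label{app:valid}

By Lemma~\ref{lem:kkt}, all points of $\mathcal C$ are stationary, so the first
set in Assumption~\ref{a4} is empty. The argument for $h$ in part 3 of
Appendix~\ref{app:main} then shows that all limiting points are feasible. It
remains to treat the second set.

1. In case 1, add the affine inequalities defining $\X$ to the list of
constraints. At a stationary point, $\nabla f_0$ is a linear combination of the
gradients of some set $S$ of active constraints, and we may choose these
gradients to be independent. The points near $\X$ where the constraints in $S$
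vanish and have independent gradients form a $C^n$ manifold. The differential of
$f_0$ restricted to this manifold vanishes at our point. By Sard's theorem
\cite{Sard}, a real $C^n$ function on a $C^n$ manifold of dimension at most $n$
maps the zeros of its differential to a null set. There are finitely many $S$,
so the second set is null.

2. In case 2, we first claim that there are $\sigma>0$ and, for all large $t$,
points $y^t\in\X$ with $\max_{i\ge1}\bar f_i^t(y^t)\le-\sigma$. Otherwise, some
subsequence $x^{t_j}\to x$ satisfies
\[
\liminf_{j\to\infty}\,\min_{w\in\X}\max_{i\ge1}\bar f_i^{t_j}(w)\ge0.
\]
But $x$ is feasible and satisfies \eqref{mf} for some $y$. For small $s>0$, the
point $z=x+s(y-x)$ has $U_i(z;x)<0$ for all $i\ge1$. This contradicts
\eqref{sandwich} and proves the claim.

For large $t$ we thus have $\bar h^t(\bar x^t)=0$, and \eqref{step} gives
\[
\gamma^th(x^t)\le h(x^t)-h(x^{t+1})+\gamma^t\eta^t.
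\]
Since $\sum_t\gamma^t\eta^t<\infty$, we get $\sum_t\gamma^th(x^t)<\infty$. With
$\theta=\bar h^t(x^t)/(\bar h^t(x^t)+\sigma)$, the point
$(1-\theta)x^t+\theta y^t$ is feasible for the subproblem by convexity. Hence
\[
\bar f_0^t(\bar x^t)\le f_0(x^t)+e^t+GD\big(h(x^t)+e^t\big)/\sigma.
\]
By \eqref{step}, the bounded sequence $f_0(x^t)$ has summable positive
increments. It therefore converges, and the second set has at most one element.

3. For \eqref{rec}, let the vector $\varepsilon^t$ collect the values and
gradients of all $\bar f_i^t-f_i$ at $x^t$. Then
\[
\varepsilon^t=(1-\rho^t)(\varepsilon^{t-1}+\beta^t)+\rho^t\omega^t.
\]
Here $\beta^t=O(\gamma^{t-1})$ accounts for the move from $x^{t-1}$ to $x^t$ and
is determined by the past. The sampling error $\omega^t$ is bounded and has
conditional mean zero. Let $v^t=\mathbb E\|\varepsilon^t\|^2$. The inequality
$(1-\rho)^2\|a+b\|^2\le(1-\rho)\|a\|^2+\|b\|^2/\rho$ gives
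\[
v^t\le(1-\rho^t)v^{t-1}+O\big((\gamma^{t-1})^2/\rho^t+(\rho^t)^2\big).
\]
Summing and using \eqref{steps}, we find that $\sum_t\rho^tv^{t-1}<\infty$. So
$\sum_t\rho^t\|\varepsilon^{t-1}\|^2<\infty$ almost surely. By the
Cauchy--Schwarz inequality and \eqref{steps},
$\sum_t\gamma^{t-1}\|\varepsilon^{t-1}\|<\infty$, which gives case
2.\hfill$\square$

\subsection{Proof of Proposition \ref{counter}}\label{app:counter}

In both examples, Assumption~\ref{a1} holds and every point of $\X$ is feasible.
Let $T(z)$ be the unique minimizer of $Q_0(\cdot;z)$ over
$\{x\in\X:Q_1(x;z)\le0\}$, a set that contains $z$. Then $\bar x^t=T(z^t)$.

1. We first find $p\ne q$ in $\X$ with two properties.
\begin{itemize}
\item[(i)] A connected set $K$ of fixed points of $T$ contains $p$ and $q$.
\item[(ii)] For $z$ in the open segment $(p,q)$, we have $T(z)\in[z,q]$.
Moreover, $\|T(z)-z\|$ is bounded away from zero on compact subsets of $(p,q)$.
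\end{itemize}

In Example~\ref{ex1}, take $p=(1,0)$ and $q=(-1,0)$, and let $K$ be the unit
circle. For $z\in K$, we have $Q_1(x;z)=\frac12\|x-z\|^2$, so $T(z)=z$. For
$z=(u,0)$ with $|u|<1$, symmetry and uniqueness put $T(z)$ on the horizontal
axis. Write $s=1-u^2$. At $x=(u-d,0)$,
\[
Q_0=u-d+\tfrac12d^2,\qquad Q_1=-s^2-4usd+\tfrac12d^2.
\]
The choice $d=s/5$ gives a point of $\X$ with
$Q_1\le s^2(-1+\frac45+\frac1{50})<0$. Since $Q_0$ is decreasing for $d\le1$,
the optimal $d$ is at least $s/5$. This proves (ii).

In Example~\ref{ex2}, $Q_1<0$ on $\X$, so $T(z)$ is the projection of
$z-\nabla f_0(z)$ onto $\X$. Take $p=(b,0)$, $q=(b,\pi)$ and
\[
K=(A\times\{0,\pi\})\cup(\{a\}\times[0,\pi]).
\]
This set is connected, and $\nabla f_0=0$ on it. For $0<v<\pi$, we have
$T(b,v)=(b,v+\sin v)$ and $v+\sin v\le\pi$. This proves (ii).

2. We then define the rule. Start at $x^0=p$, and proceed in rounds with
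tolerances $\epsilon=\|p-q\|/4,\ \|p-q\|/8,\dots$ Each round begins with
$\|x^t-p\|\le2\epsilon$ and has two phases.

\emph{Descent:} Let $J$ be the closed segment obtained from $[p,q]$ by removing
its initial piece of length $\epsilon$. Let $z^t$ be the projection of $x^t$
onto $J$, until this projection is within $\epsilon$ of $q$. Since $T(z^t)\in J$
and $J$ is convex, the bound $\operatorname{dist}(x^t,J)\le3\epsilon$ persists.

Measure position by the coordinate in the direction of $q-p$. During this phase,
$z^t\ne q$, so $x^t$ is not ahead of $z^t$. By (ii), each step advances $x^t$ by
at least $\delta_\epsilon\gamma^t$ for some $\delta_\epsilon>0$. Since
$\sum_t\gamma^t=\infty$, the phase ends, and then $\|x^t-q\|\le4\epsilon$.

\emph{Return:} As $K$ is connected, it contains a chain
$q=c_0,c_1,\dots,c_N=p$ with consecutive distances at most $\epsilon$. For
$j=0,\dots,N$ in turn, hold $z^t=c_j$ until $\|x^t-c_j\|\le\epsilon$. Since
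$T(c_j)=c_j$, each step multiplies this distance by $1-\gamma^t$, so each wait
is finite. The round ends with $\|x^t-p\|\le\epsilon$, as the next round
requires.

3. Finally, we check the claims. Every round is finite and satisfies
$\|z^t-x^t\|\le4\epsilon$ throughout, so $\|z^t-x^t\|\to0$. This gives
Assumption~\ref{a3}. Items 1 and 3 of Assumption~\ref{a2} are clear from
\eqref{Q}. Item 2 follows from $\|z^t-x^t\|\to0$, because $Q_i(x;z)$ is
Lipschitz on $\X\times\X$.

Each descent phase runs from near $p$ to near $q$, stays within $3\epsilon$ of
$[p,q]$, and takes steps of length at most $D\gamma^t\to0$. Hence
$x^*=(p+q)/2$ is a limiting point. Along any subsequence tending to $x^*$, the
surrogates converge to $Q_i(\cdot;x^*)$. In both examples, $x^*$ is interior to
$\X$ and $Q_1(x^*;x^*)=f_1(x^*)<0$, so the Slater condition of \cite{LLK} holds.
However, the constraint is inactive at $x^*$ and $\|\nabla f_0(x^*)\|=1$, so
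$x^*$ is not stationary. In Example~\ref{ex2}, $Q_1\le-D^2/2$ on $\X\times\X$,
so the Slater condition holds at all limiting points.\hfill$\square$

\end{document}
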